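\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\renewcommand{\H}{{\cal H}}
\newcommand{\W}{{\cal W}}
\newcommand{\J}{{\cal J}}
\newcommand{\T}{{\cal T}}
\newcommand{\Z}{\mathbb{Z}}

\title{Minimal models and continuous orbifolds at arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k\to\infty$ limit of the $\W_N$ minimal models is shown to reproduce the correlation functions of the continuous orbifold of ${\rm SU}(N)_1$ by ${\rm SU}(N)/\Z_N$, for every $N$ and on Riemann surfaces of any genus $g$. This identification was proposed by Gaberdiel \& Suchanek, whose evidence for $N>2$ concerned the spectrum. We show that a correlator of light states, divided by the Verlinde number of its labels, tends to $N^{-g}$ times the average of a free twist field correlator over the moduli space of flat connections. The result allows for insertions of the perturbative scalar, and includes the partition functions at $g\geq2$. For $N\geq 3$ it gives the asymptotics of the structure constants of three generic light states. The derivation uses open-closed duality to trade the light states for a sum over fractional branes, which we control uniformly in $k$.
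\end{abstract}

\section{Introduction}

Limits of rational conformal field theories give access to non-rational theories that are hard to construct directly. An important example is the family of $\W_N$ minimal models, which appear as the boundary theories in the higher spin duality of \cite{GG}. If the level $k$ is sent to infinity at fixed $N$, the central charge tends to $N-1$ and two kinds of fields emerge. The perturbative fields have finite labels, while the `light states' have labels of order $k$ and fill a continuum. For $N=2$ the corresponding limits were studied by Roggenkamp \& Wendland \cite{RoW} and by Runkel \& Watts \cite{RW}, respectively.

Gaberdiel \& Suchanek \cite{GS} proposed that both belong to a single theory, the orbifold of ${\rm SU}(N)_1$ by the continuous group ${\rm SU}(N)/\Z_N$. For general $N$ they identified the untwisted sector and matched the dimensions of the light states with those of the twisted ground states. For $N=2$ they also recovered the fusion rules and the branes of \cite{RW}. The limit of the $\W_N$ disc one-point functions had been found in \cite{Fre}, and similar comparisons were later made for supersymmetric cosets \cite{FR,GK}. Gavrylenko \& Santachiara \cite{GaS} wrote the Runkel-Watts four-point function as an integral of isomonodromic tau functions over flat connections, and thereby established its crossing symmetry. Tau functions are also related to $\W_N$ blocks at $c=N-1$ \cite{Gav,GIL}. More recently continuous orbifolds have been studied under the name of flat gauging \cite{JZ,CLR}, the cosets have been interpreted as Chern-Simons interfaces \cite{GZ}, and the large level limit of the modular action on the torus states of doubled Chern-Simons theory has been proved to exist \cite{GJTW}.

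These results do not determine the limit of a general bulk correlator. For $N\geq3$ three light states couple with a multiplicity that grows like $k^{(N-1)(N-2)/2}$, and the known structure constants \cite{FL,CY} require one of the fields to be special. There is therefore no explicit formula whose limit one could take. At higher genus one would also have to control the sum over all internal states, even for $N=2$.

\smallskip
In this paper we determine the limit without using the bulk structure constants. We find that on a surface $\Sigma$ of genus $g$
\be\label{intro}
\frac{Z_k(\Sigma;\phi_1,\ldots,\phi_n)}{{\cal N}_k}\ \longrightarrow\ N^{-g}\,\Big\langle Z^U(\Sigma;\Phi_1,\ldots,\Phi_n)\Big\rangle_U\ .
\ee
Here $Z_k$ is the minimal model correlator and ${\cal N}_k$ is a Verlinde number. On the right, $Z^U$ is the correlator of the corresponding twist fields of ${\rm SU}(N)_1$ in the flat background $U$, and the average is over all flat connections with the prescribed holonomies. This is the orbifold prescription \cite{DHVW} for a continuous group. The precise statement is eq.~(\ref{main}). It holds whenever $2g-2$ plus the number of twist fields is at least one (at least two if $N=2$), and for arbitrary moduli of $\Sigma$.

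The idea is to replace each insertion by a hole that carries a superposition of branes. When the holes are made large, the surface becomes a thin ribbon graph along which only perturbative open strings propagate. Their operator algebra converges to that of the fractional branes of the orbifold, and the singlet projection on each strip produces the integral over $U$. Positivity then allows us to shrink the holes again. Filling a hole by a weighted sum over branes is a known device, see \cite{HW,BR}, and our treatment of this sum extends Witten's derivation of symplectic volumes from the Verlinde formula \cite{Wit}. The main additional ingredient is a bound on the boundary structure constants that is uniform in $k$ and in the branes.

We take as given the standard sewing and unitarity properties of the minimal models at finite $k$, and of the level one theory in a flat background. They are listed in sections~\ref{sec:input} and \ref{sec:twist}. All interchanges of limits are justified below.

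\medskip
Section~2 describes the minimal models and the fields that we follow to the limit. Section~3 defines the orbifold correlators and states the result. In section~4 we take the limit in the open string channel, and in section~5 we deduce the limit of the bulk correlators. Section~6 contains a summary and some open questions. Two appendices contain the estimates.

\section{The minimal models at large level}

Let $G={\rm SU}(N)$, with root lattice $Q$, Weyl vector $\rho$ and fundamental weights $\omega_j$, where $\omega_0=0$. Roots have length squared two. The representation $R_\sigma$ has character $\chi_\sigma$ and $N$-ality $[\sigma]\in\Z_N$, and we abbreviate $\chi_\sigma(e^{2\pi ix})$ as $\chi_\sigma(x)$. The integrable representations at level $k$ are $\H^{(k)}_\lambda$, and those at level one are labelled by $\mu\in\Z_N$. We write $S$ and $S'$ for the modular matrices at levels $k+1$ and $k$, and put $d_\sigma=S_{0\sigma}/S_{00}$ and $p=k+N$.

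The irreducible representations of the minimal model are defined by \cite{BS,ACL}
\be\label{branch}
\H^{(k)}_\lambda\otimes\H^{(1)}_\mu=\bigoplus_{[\nu]=[\lambda]+\mu}M_{(\lambda;\nu)}\otimes\H^{(k+1)}_\nu\ .
\ee
They obey $(\lambda;\nu)\cong(\J\lambda;\J\nu)$, where $\J$ rotates the affine Dynkin labels. Each orbit has exactly one representative with $\lambda-\nu\in Q$, and we use this one for bulk fields. The conformal dimensions are
\be\label{h}
h(\lambda;\nu)=\frac{p+1}{2p}\,|x+\beta|^2-\frac{|\rho|^2}{2p(p+1)}\ ,\qquad x=\frac{\nu+\rho}{p+1}\ ,\qquad\beta=\lambda-\nu\ .
\ee
We consider the charge conjugation theory $\bigoplus M_{(\lambda;\nu)}\otimes\overline{M}_{(\lambda;\nu)}$, with unit normalised primaries and sphere partition function equal to one. Its correlators $Z_k$ have the $\Z_N$ selection rule that the sum of all labels $\nu$ lies in $Q$.

\subsection{The branes}\label{sec:input}

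We only need the Cardy branes \cite{Cardy} associated to $M_\sigma\equiv M_{(0;\sigma)}$, where $\sigma$ is any weight at level $k+1$. For $\lambda-\nu\in Q$ the relevant entries of the coset modular matrix are $\sqrt N\,S'_{0\lambda}\overline{S}_{\sigma\nu}$. The boundary states are therefore
\be\label{cardy}
|\sigma\rangle=N^{1/4}\sum_{\lambda-\nu\in Q}\Big(\frac{S'_{0\lambda}}{S_{0\nu}}\Big)^{1/2}\,\overline S_{\sigma\nu}\;|\lambda;\nu\rangle\!\rangle\ ,
\ee
where $|\lambda;\nu\rangle\!\rangle=\sum_a a\otimes\bar a$ is a sum over an orthonormal basis of $M_{(\lambda;\nu)}$. The disc partition function is $\kappa\,d_\sigma$, with $\kappa=N^{1/4}(S'_{00}S_{00})^{1/2}$. We use the following facts.

\begin{enumerate}
\item[(i)] The correlators satisfy the sewing rules in both the closed and the open string channel \cite{FFFS,FjFRS}, and the sewing series converge \cite{Gui}.
\item[(ii)] The representation category is unitary \cite{Tener}. Thus the boundary theory is reflection positive, and $Z_k(\Sigma;a_1\otimes\bar a_1,\ldots,a_n\otimes\bar a_n)\geq0$, being a sum of squared moduli of conformal blocks.
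\item[(iii)] The open strings from $\sigma$ to $\sigma'$ form $\bigoplus_\tau N_{\tau\sigma}^{\sigma'}M_\tau$, where $N_{\tau\sigma}^{\sigma'}$ are the fusion rules at level $k+1$. Their OPE coefficients are fusing matrices times chiral three-point functions \cite{BPPZ,FFFS}.
\item[(iv)] The chiral vertex operators of the $M_\tau$ are obtained by factorising those of the left hand side of (\ref{branch}) with $\lambda=0$. In this basis their fusing matrices are those of level one times the inverse transpose of those of level $k+1$ \cite{FFRS,Cre}.
\end{enumerate}

\subsection{The fields in the limit}\label{sec:fields}

Conjugacy classes of $G$ are labelled by the points $\alpha$ of the alcove, $0\leq(\alpha,\gamma)\leq1$ for all positive roots $\gamma$. Let $\T_\alpha$ be the $\alpha$-twisted vacuum representation at level one. It is the sum of the Fock spaces of $N-1$ bosons with momenta in $\alpha+Q$, and its conformal dimensions are
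\be\label{spec}
\tfrac12|\alpha+\beta|^2+m\ ,\qquad\beta\in Q\ ,\quad m\in\mathbb N_0\ .
\ee
We consider two types of primary fields $\phi=\phi_{(\lambda;\nu)}$. Each has a limit $x\to\alpha$ and a proposed orbifold counterpart $\Phi\in\T_\alpha\otimes\overline\T_\alpha$, as in \cite{GS}.

\smallskip\noindent
{\bf Twisted fields.} Here $\alpha$ lies in the interior of the alcove, and $\lambda=\nu+\beta$ with $\beta\in Q$ fixed. We require the dimension $\frac12|\alpha+\beta|^2$ to be non-degenerate in $\T_\alpha$, and set $\Phi=a\otimes\bar a$ for the corresponding state $a$. The requirement always holds for the light states, $\beta=0$, because the open alcove is closer to the origin than to any other point of $Q$. It holds for all $\beta$ if $\alpha$ avoids a countable set of hyperplanes.

\smallskip\noindent
{\bf Untwisted fields.} These are the fields $(\omega_j;0)\cong(\J^j\omega_j;\J^j0)$, for which $\nu=(k+1)\omega_j$, $\alpha=\omega_j$ and $\T_\alpha=\H^{(1)}_j$. They include the identity, as well as the scalar $({\rm f};0)$ of \cite{GG} and its conjugate. Now $\Phi$ is the singlet $(\dim R_{\omega_j})^{-1/2}\sum_a a\otimes\bar a$, summed over the ground states of $\H^{(1)}_j$.

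\section{The continuous orbifold}

Let $\Sigma$ have genus $g$ and $n\geq1$ marked points $z_f$, of which $n_{\rm T}$ carry twisted fields. The partition function is the case of a single identity field. We assume throughout that
\be\label{s}
s\equiv2g-2+n_{\rm T}\geq1\quad(N\geq3)\ ,\qquad s\geq2\quad(N=2)\ ,
\ee
and we write $\epsilon=2-2g-n<0$. It is convenient to describe the orbifold and the minimal models in the same geometric setting.

\subsection{Surfaces with large holes}

Choose a trivalent graph $\Gamma\subset\Sigma$ with analytic edges, whose complement consists of $n$ discs, one around each $z_f$. It has $-2\epsilon$ vertices and $E=-3\epsilon$ edges. Let $w_f$ be the conformal map of the $f$-th face onto the unit disc with $w_f(z_f)=0$. We use the $w_f$ as local coordinates, and keep the metric on $\Sigma$ fixed. For $r\in(0,1)^n$, let $\Sigma_r$ be obtained from $\Sigma$ by removing the discs $|w_f|<r_f$.

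As all $r_f\to1$, the surface $\Sigma_r$ shrinks onto $\Gamma$. Along the middle of each edge it is a strip of fixed length and vanishing width. The Schottky double of $\Sigma_r$, which has genus $\hat g=1-\epsilon$, thus approaches the stable curve with all $E=3\hat g-3$ tubes pinched. Plumbing parameters are local coordinates near this curve, and they are real for a double. Hence, for $r$ close to $1$, $\Sigma_r$ is obtained by sewing half planes punctured at $0,1,\infty$, with parameters $q_e(r)$ that tend to zero as $r\to1$.

The amplitude with branes $b_f$ on the boundaries therefore has two descriptions,
\be\label{oc}
Z(\Sigma_r;b)\equiv Z\big(\Sigma;r_1^{L_0+\bar L_0}|b_1\rangle,\ldots,r_n^{L_0+\bar L_0}|b_n\rangle\big)
=e^{cA(r)}\sum_{\{\psi_e\}}\prod_e q_e^{h(\psi_e)}\prod_vC_v\ .
\ee
Here $\psi_e$ runs over an orthonormal basis of open strings on the edge $e$, and $C_v$ is the disc three-point function at the vertex $v$. The conformal anomaly $A(r)$ and the $q_e(r)$ are purely geometric. In particular, they do not depend on $k$.

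\subsection{The twisted sectors}\label{sec:twist}

The level one theory has $N$ Cardy branes $\mu\in\Z_N$, each with disc partition function $N^{-1/4}$. They preserve the diagonal action of $G$, which is free of anomalies, and the open strings from $\mu$ to $\mu'$ form $\H^{(1)}_{\mu'-\mu}$.

A flat connection on $\Sigma_r$ is specified by $U=(U_e)\in G^E$. We write $U_f$ for its holonomy around the $f$-th hole. The amplitude $Z^U(\Sigma_r;\mu_1,\ldots,\mu_n)$ in this background is the right hand side of (\ref{oc}) with $U_e$ inserted on each strip. By the bound of appendix~\ref{A1} the series converges uniformly in $U$ for $r$ close to $1$.

Our input about this free theory is the one on which the orbifold construction rests: it obeys the sewing rules in a flat background, and the correlators $Z^U(\Sigma;a_1\otimes\bar a_1,\ldots)$ of twist fields are sums of squared moduli of twisted blocks, see \cite{DHVW,WitH}.

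If $U_f$ is conjugate to $e^{2\pi i\alpha}$, the sum of the $N$ branes has the boundary state $N^{3/4}\sum_aa\otimes\bar a$, where $a$ runs over an orthonormal basis of $\T_\alpha$.\footnote{The opposite orientation convention conjugates all fields simultaneously, which is a symmetry of both theories.} Indeed, the gluing condition requires a combination of twisted Ishibashi states, and the coefficients are fixed by the annulus. By Poisson resummation over the weight lattice $Q^*$,
\be
\sum_{\mu,\mu'}{\rm Tr}_{\H^{(1)}_{\mu'-\mu}}\big(e^{2\pi i\alpha}q^{L_0-\frac c{24}}\big)
=N\sum_{\beta\in Q^*}\frac{e^{2\pi i(\alpha,\beta)}q^{\frac12|\beta|^2}}{\eta(q)^{N-1}}
=N^{3/2}\sum_{\beta\in Q}\frac{\tilde q^{\frac12|\alpha+\beta|^2}}{\eta(\tilde q)^{N-1}}\ ,
\ee
where $\tilde q$ is the modular transform of $q$. We thus have
\be\label{F}
\begin{split}
&\sum_{\mu_1,\ldots,\mu_n}Z^U(\Sigma_r;\mu)=N^{3n/4}F_r(U)\ ,\\
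&F_r(U)=\sum_{a_1,\ldots,a_n}\prod_fr_f^{2h(a_f)}\;Z^U(\Sigma;a_1\otimes\bar a_1,\ldots,a_n\otimes\bar a_n)\ .
\end{split}
\ee
The first line shows that $F_r$ is continuous on $G^E$, and all terms in the second line are non-negative.

\subsection{The orbifold correlators}

The orbifold integrates over the connections for which $U_f$ lies in the class of $\alpha_f$. We impose this constraint with the heat kernel averaged over the class,
\be\label{heat}
H_t(U,\alpha)=\sum_\sigma e^{-t(\sigma,\sigma+2\rho)}\chi_\sigma(U)\,\overline{\chi_\sigma(\alpha)}\ \geq0\ ,\qquad
d\Omega_\alpha=\lim_{t\to0}\ \prod_fH_t(U_f,\alpha_f)\,dU\ ,
\ee
where $dU$ is the normalised Haar measure on $G^E$. By character orthogonality the total mass tends to
\be\label{vol}
{\rm vol}(\alpha)=\sum_\sigma(\dim R_\sigma)^{\epsilon}\prod_f\overline{\chi_\sigma(\alpha_f)}\ .
\ee
The summand is ${\cal O}((\dim R_\sigma)^{-s})$, so the series converges absolutely by appendix~\ref{B}. The measures in (\ref{heat}) therefore have weak limit points, all supported on the constraint. We let $d\Omega_\alpha$ be any of them; the derivation will show that the choice is immaterial. If there are no reducible connections, or if $\Sigma$ carries only the identity field, $d\Omega_\alpha$ is known to descend to a multiple of the symplectic volume on the moduli space \cite{Wit,Liu,Sen}.

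We can now state the result. {\em Let $\phi_1,\ldots,\phi_n$ be fields as in section~\ref{sec:fields}, with $\sum_f\nu_f\in Q$, and assume (\ref{s}). Then, for every complex structure on $\Sigma$ and all distinct positions $z_f$,}
\be\label{main}
\boxed{\ \lim_{k\to\infty}\ \frac{Z_k(\Sigma;\phi_1,\ldots,\phi_n)}{S_{00}^{\,2-2g}\,\prod_fd_{\nu_f}}
=N^{1-g}\int d\Omega_\alpha(U)\;Z^U(\Sigma;\Phi_1,\ldots,\Phi_n)\ .\ }
\ee
The limit may be taken along any sequence of levels and labels that obeys the selection rule. The next two sections derive this formula.

\section{The limit of the open strings}

From now on $K$ denotes a constant that depends only on $N$ and $\Gamma$, and whose value may change from line to line. We divide all disc correlators of the minimal model by $\kappa$, so that the empty disc equals $d_\sigma$. This multiplies (\ref{oc}) by $\kappa^{-\epsilon}$.

\subsection{The spectrum}

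Let $J^a_m$ and $I^a_m$ be the currents at levels $k$ and $1$, respectively. By (\ref{branch}), the subspace of $\H^{(k)}_0\otimes\H^{(1)}_\mu$ annihilated by all $J^a_m+I^a_m$ with $m>0$ is
\be
{\cal P}_k(\mu)=\bigoplus_{[\tau]=\mu}R_\tau\otimes M_\tau\ .
\ee
We call the eigenvalue $\ell$ of the total $L_0$ on this space the grade. Consider the map
\be
\pi=\langle0|\otimes1:\ {\cal P}_k(\mu)\to\H^{(1)}_\mu\ ,
\ee
which commutes with $G$ and with the total $L_0$ and $L_1$. On ${\cal P}_k(\mu)$ the total $L_1$ agrees with that of the coset.

The map $\pi$ is injective for every $k$. To see this, note that $\H^{(k)}_0\otimes\H^{(1)}_\mu$ is generated from $|0\rangle\otimes\H^{(1)}_\mu$ by the negative modes of $J+I$, as follows by induction on the number of $J$ modes. A vector of ${\cal P}_k(\mu)$ is orthogonal to all proper descendants, and if it lies in the kernel of $\pi$ it is also orthogonal to $|0\rangle\otimes\H^{(1)}_\mu$.

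It follows that $\dim{\cal P}_k(\mu)\leq K^{1+\ell}$ at grade $\ell$, and that $R_\tau$ only occurs there if $|\tau|^2\leq2\ell$. Since $(\tau,\tau+2\rho)\leq K|\tau|^2$, the coset dimension $h=\ell-(\tau,\tau+2\rho)/(2p+2)$ satisfies
\be\label{hl}
\tfrac12\ell\leq h\leq\ell
\ee
for all $\ell$, once $k$ exceeds a constant depending on $N$. At fixed grade we have $h\to\ell$.

Next, $N_{\tau\sigma}^{\sigma'}$ is at most the multiplicity of the weight $\sigma'-\sigma$ in $R_\tau$, and if it is non-zero then $d_\tau^{-1}\leq d_{\sigma'}/d_\sigma\leq d_\tau$. Also $d_\tau\leq\dim R_\tau$. For any brane $\sigma$ we conclude that
\be\label{count}
\#\{\text{open strings of grade $\ell$ starting on $\sigma$}\}\leq K^{1+\ell}\ ,\qquad
K^{-1-\ell}\leq\frac{d_{\sigma'}}{d_\sigma}\leq K^{1+\ell}\ ,
\ee
where the count includes all end points $\sigma'$.

Finally, at fixed grade $\pi$ becomes unitary as $k\to\infty$. For large $k$ neither $\H^{(k)}_0$ nor the finitely many relevant $\H^{(k+1)}_\tau$ have null vectors up to this grade. The oscillator contributions to the characters on the two sides of (\ref{branch}) then cancel, so $\pi$ is bijective. Moreover, the modes $J^a_m/\sqrt k$ tend to free oscillators, and a unit vector $v\in{\cal P}_k(\mu)$ obeys $J^a_mv/\sqrt k=-I^a_mv/\sqrt k\to0$ for $m>0$. Hence
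\be\label{close}
\|v-|0\rangle\otimes\pi v\|\to0\ .
\ee

\subsection{The fractional branes}

Let us keep the branes and the grades fixed. For large $k$ the fusion rules are tensor product multiplicities, and $\pi$ identifies the open strings from $\sigma$ to $\sigma'$ with
\be\label{frac}
\big(\H^{(1)}_{[\sigma']-[\sigma]}\otimes R_\sigma\otimes R^*_{\sigma'}\big)^G\ .
\ee
This is the spectrum between fractional branes, in which the level one brane $[\sigma]$ carries the Chan-Paton representation $R_\sigma$, as found for $N=2$ in \cite{GS}. We now show that the structure constants converge as well.

Choose a basis $u$ of ${\rm Hom}_G(R_{\tau_1}\otimes R_{\tau_2},R_{\tau_3})$ that is independent of $k$. Normalise the corresponding vertex operators at level $k+1$ to equal $u$ on the ground states at $z=1$. Then (iv) defines coset vertex operators $Y_u$ by
\be
\langle v_3|\,(Y^{(k)}\otimes Y^{(1)})(v_1,1)\,|v_2\rangle=\sum_u\langle e_3|u(e_1\otimes e_2)\rangle\;\langle m_3|Y_u(m_1,1)|m_2\rangle\ ,
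\ee
where $v_i=e_i\otimes m_i\in R_{\tau_i}\otimes M_{\tau_i}$. At fixed grades the trilinear form on the left is bounded uniformly in $k$, because $J/\sqrt k$ tends to a free current. By (\ref{close}) it therefore tends to $\langle\pi v_3|Y^{(1)}(\pi v_1,1)|\pi v_2\rangle$.

In the same basis, the fusing matrices at level $k+1$ are the $6j$ symbols of $G$ multiplied by the associator of the Knizhnik-Zamolodchikov equation \cite{Dri}. On a fixed tensor product this associator is $1+{\cal O}(1/k)$. The $6j$ symbols are precisely the coefficients that arise when two invariants of the form (\ref{frac}) are composed by contracting their Chan-Paton indices. By (iii) and (iv), the boundary OPE thus tends to the product of the level one boundary OPE and matrix multiplication. In addition $d_\sigma\to\dim R_\sigma$, which is the Chan-Paton trace of the identity.

Hence the disc two- and three-point functions converge to those of the fractional branes. The limiting two-point function is non-degenerate, so the sum of all terms in (\ref{oc}) with given grades converges too.

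\subsection{A uniform bound}

To sum over the grades and the branes we need an estimate that does not keep them fixed. We use orthonormal bases of open strings that are products of a multiplicity label and a state in $M_\tau$. In appendix~\ref{A} we show that, for all sufficiently large $k$, all branes and all grades,
\be\label{bound}
|C_v|\leq d_\sigma^{-1/2}\,K^{1+\ell_1+\ell_2+\ell_3}\ ,
\ee
where $\sigma$ is any of the three branes that meet at $v$.

Now fix the brane $\sigma_1$ on the first boundary, as well as the grades $\ell_e$. Any other face can be reached from the first by crossing edges of $\Gamma$. By (\ref{count}), there are at most $\prod_eK^{1+\ell_e}$ choices for the remaining branes and the $\psi_e$, and each $d_{\sigma_f}$ differs from $d_{\sigma_1}$ by at most a factor of this size. Since there are $-2\epsilon$ vertices, (\ref{hl}) and (\ref{bound}) give
\be\label{dom}
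\sum_{\sigma_2,\ldots,\sigma_n}\ \sum_{\{\psi_e\}\ \text{of grades}\ \ell_e}\ \prod_e|q_e|^{h(\psi_e)}\prod_v|C_v|
\ \leq\ d_{\sigma_1}^{\,\epsilon}\prod_eK^{1+\ell_e}|q_e|^{\ell_e/2}\ .
\ee
We choose $r_0<1$ such that $K|q_e|^{1/2}<1$ for all $r\in(r_0,1)^n$, where $K$ is taken large enough to cover also (\ref{dom2}) below. This choice is independent of $k$. The right hand side of (\ref{dom}) is then summable over the grades, and we may take the limit term by term.

The projection onto the invariants in (\ref{frac}) is an integral over an element $U_e\in G$ for each strip. The Chan-Paton indices around the $f$-th hole are traced, which gives $\chi_{\sigma_f}(U_f)$. Taking into account the level one disc partition function $N^{-1/4}$, we find for fixed branes
\be\label{fixed0}
\kappa^{-\epsilon}Z_k(\Sigma_r;\sigma)\ \to\ N^{\epsilon/4}\int dU\prod_f\chi_{\sigma_f}(U_f)\;Z^U(\Sigma_r;[\sigma_1],\ldots,[\sigma_n])\ .
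\ee
Suppose we replace the level one branes $[\sigma_f]$ in this integral by arbitrary $\mu_f$. The centre of $G$ then forces it to vanish, unless $\mu_f-[\sigma_f]$ is independent of $f$. The $N$ remaining choices give the same value, since they are related by the $\Z_N$ symmetry of the level one theory, which commutes with $G$. We can therefore sum over all $\mu_f$, divide by $N$, and use (\ref{F}). This yields
\be\label{fixed}
\kappa^{-\epsilon}Z_k(\Sigma_r;\sigma)\ \to\ N^{\frac{\epsilon+3n}4-1}\int dU\prod_f\chi_{\sigma_f}(U_f)\,F_r(U)\ .
\ee

\section{The limit of the bulk correlators}

To isolate the bulk fields with a given label $\nu$ we form the superposition
\be\label{Bnu}
|B_\nu\rangle=\sum_\sigma\frac{S_{\nu\sigma}}{S_{\nu0}}\,|\sigma\rangle
=\frac{N^{1/4}}{S_{0\nu}}\sum_{\lambda\in\nu+Q}\Big(\frac{S'_{0\lambda}}{S_{0\nu}}\Big)^{1/2}|\lambda;\nu\rangle\!\rangle\ ,
\ee
where we have used (\ref{cardy}) and the unitarity of $S$. In the first expression the coefficients are characters, $S_{\nu\sigma}/S_{\nu0}=\overline{\chi_\sigma(x)}$, with $x$ as in (\ref{h}). In the second expression they are positive, and the conformal dimensions remain discrete as $k\to\infty$. We shall evaluate $Z_k(\Sigma_r;B)\equiv Z_k(\Sigma_r;B_{\nu_1},\ldots,B_{\nu_n})$ in both ways.

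\subsection{The sum over branes}

The first expression gives
\be\label{sum}
Z_k(\Sigma_r;B)=\sum_{\sigma_1,\ldots,\sigma_n}\prod_f\overline{\chi_{\sigma_f}(x_f)}\;Z_k(\Sigma_r;\sigma)\ .
\ee
The summand is invariant under the simultaneous rotation $\sigma_f\to\J\sigma_f$. Indeed, $S_{\nu\sigma}$ changes by the phase $e^{-2\pi i[\nu]/N}$. The product of the coefficients is thus invariant because $\sum_f\nu_f\in Q$, and $Z_k(\Sigma_r;\sigma)$ is invariant by (\ref{cardy}) and the selection rule.

We may therefore insert a weight $w_k(\sigma_1)$, defined as follows. It vanishes unless the zeroth affine Dynkin label of $\sigma_1$ is maximal, in which case it equals $N$ divided by the number of maximal labels. The insertion does not change the sum, since $\sum_{j=0}^{N-1}w_k(\J^j\sigma)=N$ for all $\sigma$. For fixed $\sigma_1$ we have $w_k(\sigma_1)=N$ when $k$ is large. By appendix~\ref{B},
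\be\label{qd}
d_{\sigma_1}\geq K^{-1}\dim R_{\sigma_1}\qquad\text{whenever }w_k(\sigma_1)\neq0\ .
\ee

For a twisted field, the Weyl character formula bounds $|\chi_{\sigma_f}(x_f)|$ uniformly in $\sigma_f$ and $k$, because $x_f$ stays away from the walls of the alcove. For an untwisted field we have $|\chi_{\sigma_f}(x_f)|=d_{\sigma_f}\leq d_{\sigma_1}\prod_eK^{1+\ell_e}$. There are $n-n_{\rm T}$ of these, and $\epsilon+n-n_{\rm T}=-s$. By (\ref{dom}) and (\ref{qd}), the terms of $\kappa^{-\epsilon}Z_k(\Sigma_r;B)$ with given $\sigma_1$ and $\ell_e$ are thus bounded in total by
\be\label{dom2}
{\rm const}\cdot(\dim R_{\sigma_1})^{-s}\prod_eK^{1+\ell_e}|q_e|^{\ell_e/2}\ ,
\ee
where the constant may depend on the $\alpha_f$ and on $r$, but not on $k$.

This bound is summable by (\ref{s}) and appendix~\ref{B}. For given $\sigma_1$ and $\ell_e$ the other branes range over a finite set that is independent of $k$. Dominated convergence and (\ref{fixed}) now give
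\be\label{series}
\kappa^{-\epsilon}Z_k(\Sigma_r;B)\ \to\ N^{\frac{\epsilon+3n}4}\sum_{\sigma_1,\ldots,\sigma_n}\prod_f\overline{\chi_{\sigma_f}(\alpha_f)}\int dU\prod_f\chi_{\sigma_f}(U_f)\,F_r(U)\ ,
\ee
and the series converges absolutely. We can therefore insert the damping factors of (\ref{heat}) and let $t\to0$. Since $F_r$ is continuous, the result is
\be\label{open}
\kappa^{-\epsilon}Z_k(\Sigma_r;B)\ \to\ N^{\frac{\epsilon+3n}4}\int d\Omega_\alpha(U)\,F_r(U)\ ,\qquad r\in(r_0,1)^n\ .
\ee

\subsection{Shrinking the holes}

Let ${\cal D}_k=S_{00}^{2-2g}\prod_fd_{\nu_f}$. Since $S'_{00}/S_{00}\to1$, the prefactor that arises from the second expression in (\ref{Bnu}) is
\be
\kappa^{-\epsilon}N^{n/4}\prod_fS_{0\nu_f}^{-1}=N^{\frac{n-\epsilon}4}\,{\cal D}_k^{-1}\,\big(1+o(1)\big)\ .
\ee
Using $\epsilon+n=2-2g$, eq.~(\ref{open}) becomes
\be\label{laplace}
\frac1{{\cal D}_k}\sum_{\{\lambda_f,a_f\}}\prod_f\Big(\frac{S'_{0\lambda_f}}{S_{0\nu_f}}\Big)^{1/2}r_f^{2h(a_f)}\;Z_k(\Sigma;a_1\otimes\bar a_1,\ldots)\ \to\ N^{1-g}\int d\Omega_\alpha\,F_r\ ,
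\ee
where $\lambda_f\in\nu_f+Q$ and $a_f$ runs over an orthonormal basis of $M_{(\lambda_f;\nu_f)}$.

By (ii), the left hand side is the Laplace transform $\int\prod_fr_f^{2h_f}\,dm_k(h)$ of a positive measure $m_k$ on $[0,\infty)^n$. By (\ref{F}), the right hand side is the transform of a positive measure $m$ that is supported on the discrete set (\ref{spec}) in each variable.

Although (\ref{laplace}) only holds for large holes, it implies that $m_k\to m$ on compactly supported continuous functions. The $m_k$ have bounded mass on bounded sets, so every subsequence has a convergent subsequence. Boundedness of the transforms at a slightly larger $r$ controls the tails, so the limit has the same transform as $m$ on $(r_0,1)^n$. Laplace transforms are analytic and determine the measure, and hence the limit is $m$.

By (\ref{h}), on any bounded set the support of $m_k$ approaches the same discrete set (\ref{spec}). The mass of $m_k$ near each point of this set therefore converges to the corresponding mass of $m$. We apply this to the point given by the dimensions of $\Phi_1,\ldots,\Phi_n$.

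For a twisted field, the non-degeneracy assumption means that only the primary of $(\nu_f+\beta_f;\nu_f)$ contributes. Its weight in (\ref{laplace}) tends to one, since $S'_{0\lambda_f}/S_{0\nu_f}\to1$ by the product formula for $S_{0\nu}$.

For an untwisted field the representations that appear are $(\lambda';0)$ with $[\lambda']=j$, and the lowest state is the primary of $(\omega_j;0)$. All other states are separated from it by a gap. Its weight tends to $(\dim R_{\omega_j})^{1/2}$. The same factor arises on the orbifold side, where the ground states of $\T_{\omega_j}$ sum to $(\dim R_{\omega_j})^{1/2}\,\Phi_f$.

The convergence of this mass is thus precisely (\ref{main}), which completes the derivation. The other points of the support give the analogous statement for descendants, summed over all diagonal states of a given limiting dimension with the weights in (\ref{laplace}).

\subsection{Partition functions and structure constants}

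The normalisation in (\ref{main}) has a simple meaning. The Verlinde number of the labels $\nu_f$ at level $k+1$ is
\be
{\cal N}_k=\sum_\sigma S_{0\sigma}^{\,\epsilon}\prod_fS_{\nu_f\sigma}={\cal D}_k\sum_\sigma d_\sigma^{\,\epsilon}\prod_f\overline{\chi_\sigma(x_f)}\ .
\ee
Inserting $w_k$ as above shows that ${\cal N}_k/{\cal D}_k\to N\,{\rm vol}(\alpha)$, as in \cite{Wit}. Whenever ${\rm vol}(\alpha)>0$, eq.~(\ref{main}) is therefore equivalent to (\ref{intro}), where the average is taken with $d\Omega_\alpha/{\rm vol}(\alpha)$.

For the partition function at $g\geq2$ the rescaling factor grows like $k^{(N^2-1)(g-1)}$. For example, for the Virasoro minimal models $S_{00}\simeq\sqrt2\,\pi k^{-3/2}$, and
\be
\lim_{k\to\infty}\Big(\frac{4\pi^2}{k^3}\Big)^{g-1}Z_k(\Sigma)=\int d\Omega_0(U)\,Z^U(\Sigma)\ ,\qquad\int d\Omega_0=\zeta(2g-2)\ .
\ee

For $N\geq3$ we can also take three light states on the sphere. If ${\rm vol}(\alpha)>0$, their structure constant is
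\be
C_{\nu_1\nu_2\nu_3}=N_{\nu_1\nu_2\nu_3}\,\Big(\big\langle Z^U(\Phi_1,\Phi_2,\Phi_3)\big\rangle_U+o(1)\Big)\ ,
\ee
where the fusion multiplicity $N_{\nu_1\nu_2\nu_3}$ is of order $k^{(N-1)(N-2)/2}$. The average is over the solutions of $U_1U_2U_3=1$ in the three conjugacy classes. If there are no solutions, the limit (\ref{main}) vanishes. This is the orbifold fusion rule, which was matched with \cite{RW} for $N=2$ in \cite{GS}. Its relation to the affine fusion rules is known from \cite{AW}; the formula above also gives the strength of the coupling.

For more light states on the sphere, the position dependence of $Z^U$ is the squared modulus of the isomonodromic tau function, see \cite{Gav,GIL}. Integrals of the type considered in \cite{GaS} thus arise, for every $N$, as limits of crossing symmetric correlators of rational theories.

\section{Conclusions}

We have shown that the correlators of the $\W_N$ minimal models converge, after an explicit rescaling, to those of the continuous orbifold of \cite{GS}. The result holds for every $N$ and every genus. It covers the light states in all regular twisted sectors, the other primaries in generic sectors, and the perturbative fields $(\omega_j;0)$. Along the way we showed that the branes $(0;\sigma)$ converge to the fractional branes, including their boundary OPE. The integral over flat connections, and its measure, come out of the singlet projection on the open strings.

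Some cases lie outside our derivation. If (\ref{s}) fails, the sum over branes is not absolutely convergent. This excludes the sphere with at most two twist fields and the torus without any. For $N=2$ it also excludes the torus with one twist field and the sphere with three, the latter being the case computed in \cite{RW}. We have not treated twists on the walls of the alcove other than its vertices, and we control descendants only through their sums at a given dimension. Our constants also depend on $N$, so nothing is claimed about the 't~Hooft limit at $\lambda>0$.

It would be interesting to compute the $1/k$ corrections, which in the open string channel start with the expansion of the associator. One may also hope to apply the method to the supersymmetric cosets of \cite{FR,GK}, for which the free theory is itself non-compact.

\appendix

\section{The bound on the structure constants}\label{A}

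In this appendix we derive (\ref{bound}). We first bound the matrix elements of the $\W$-algebra, and then use crossing symmetry to treat all boundary fields.

We shall change local coordinates by fixed M\"obius maps, which act as $\xi^{L_0}e^{\zeta L_1}$. In a unitary representation of $\mathfrak{sl}(2)$ we have $\|L_1u\|\leq h\|u\|$ on states of dimension $h$. Such a change therefore costs at most a factor $K^{1+h}$, independently of the theory.

\subsection{Free fermions}\label{A1}

Consider $D$ real fermions in the Neveu-Schwarz sector, and unit vectors $u_i$ of dimensions $\ell_i$. We claim that
\be\label{ferm}
|\langle u_3|Y(u_1,1)|u_2\rangle|\leq K^{1+\ell_1+\ell_2+\ell_3}\ ,
\ee
with $K$ independent of $D$.

Move the three punctures to finite points $y_i$, with local coordinates defined by $z=y_i+\delta w$. There are then no self-contractions. The contractions between different punctures are given by matrices $b^{ij}\otimes1_D$, where $b^{ij}$ consists of the Taylor coefficients of $\delta/(y_i-y_j+\delta(w-w'))$. We fix $\delta$ so small that $\|b^{ij}\|\leq\frac12$.

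Suppose that $u_i$ contains $m_i$ fermions, so that it is described by an antisymmetric tensor of unit norm. The numbers $m_{ij}$ of contractions between the punctures are determined by the $m_i$, and all Wick contractions give the same value. Including the normalisation of the states, their combinatorial factor is
\be
\frac{\sqrt{m_1!\,m_2!\,m_3!}}{m_{12}!\,m_{23}!\,m_{13}!}
=\left[\binom{m_1}{m_{12}}\binom{m_2}{m_{23}}\binom{m_3}{m_{13}}\right]^{1/2}\leq2^{(m_1+m_2+m_3)/2}\ .
\ee
The contraction itself is the trace of a product of three operators of unit Hilbert-Schmidt norm, separated by tensor powers of the $b^{ij}\otimes1_D$. Its modulus is at most $2^{-(m_1+m_2+m_3)/2}$, so the three-point function is at most one. Summing over $m_i\leq2\ell_i$ and undoing the change of coordinates gives (\ref{ferm}).

The space $\H^{(k)}_0\otimes\H^{(1)}_\mu$ embeds isometrically into the Fock space of $N(k+1)$ complex fermions. The first $Nk$ of them realise level $k$. The last $N$ realise level one together with a ${\rm U}(1)$ ground state, whose dimension is bounded in terms of $N$. The coset algebra acts by fermionic vertex operators. For unit vectors $w\in M_0$ and $v,v'\in M_\tau$ we therefore obtain
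\be\label{W}
|\langle v'|Y(w,1)|v\rangle|\leq K^{1+\ell_w+\ell_v+\ell_{v'}}\ ,
\ee
uniformly in $k$ and $\tau$. The same embedding bounds the structure constants of the level one theory.

\subsection{Crossing symmetry}

Bounding a charged field through the vacuum channel of a four-point function is a familiar technique, compare \cite{Was}. Here we have to keep track of the dependence on the branes.

Fix a brane $b$ and a unit vector $v\in M_\tau$ of grade $\ell_1$. Let $\psi_{a,i}$ be the unit normalised boundary fields with chiral state $v$ that change $b$ into $a$, where $i$ is a multiplicity label. In a unitary gauge, the OPE of the conjugate field with $\psi_{a,i}$ has coefficient $(d_\tau/d_ad_b)^{1/2}F_{(a,i,i),\,y}$ in the channel $y$. Here $F$ is a unitary fusing matrix, and its vacuum column is
\be
F_{(a,i,i'),\,0}=\delta_{ii'}\Big(\frac{d_a}{d_bd_\tau}\Big)^{1/2}\ .
\ee
The prefactor is fixed by requiring the identity to appear with coefficient $1/d_b$. If we multiply by $d_a$ and sum over $a$ and $i$, the coefficient becomes
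\be
d_\tau\sum_{a,i}F_{(a,i,i),\,0}\,F_{(a,i,i),\,y}=d_\tau\,\delta_{y,0}\ .
\ee
In radial quantisation on the half plane we thus have, for $0<x<1$,
\be\label{vac}
\sum_{a,i}d_a\,\psi_{a,i}(x)^\dagger\,\psi_{a,i}(x)=d_\tau\,X_v(x)\ ,
\ee
where $X_v$ is the vacuum channel of the product of $v$ at $x$ with its adjoint at $1/x$.

The operator $X_v$ is a series in the fields $Y(w,x)$, with $w$ running over an orthonormal basis of $M_0$. Up to M\"obius maps its coefficients are the matrix elements (\ref{W}), multiplied by powers of $\Delta=x^{-1}-x$. Take its expectation value in a unit open string state $\psi_2$ of grade $\ell_2$ that ends on $b$, and use (\ref{W}) once more. There are at most $K^{1+m}$ basis states $w$ of grade $m$, so for $x\geq\frac12$
\be
\langle\psi_2|X_v(x)|\psi_2\rangle\leq K^{1+\ell_1+\ell_2}\,\Delta^{-2\ell_1}\sum_{m\geq0}(K\Delta)^m\ .
\ee
We now fix $x$, independently of $k$, such that $K\Delta\leq\frac12$. The right hand side is then at most $K^{1+\ell_1+\ell_2}$, with a larger $K$.

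Every term on the left of (\ref{vac}) is a positive operator. For $\psi_1=\psi_{a,i}$ and any unit state $\psi_3$ of dimension $h_3$ it follows that
\be
d_a\,x^{2(h_3-h_1-h_2)}\,|\langle\psi_3|\psi_1(1)|\psi_2\rangle|^2\leq d_a\,\|\psi_1(x)\psi_2\|^2\leq d_\tau\,K^{1+\ell_1+\ell_2}\ .
\ee
Since $h_3\leq\ell_3$ and $d_\tau\leq K^{1+\ell_1}$, this is (\ref{bound}) with $\sigma=a$. The other two choices of $\sigma$ follow from (\ref{count}).

\section{Sums over representations}\label{B}

The quantum dimension at level $k+1$ is
\be
d_\sigma=\prod_{\gamma>0}\frac{\sin\big(\pi(\sigma+\rho,\gamma)/(p+1)\big)}{\sin\big(\pi(\rho,\gamma)/(p+1)\big)}\ .
\ee
The $N$ affine Dynkin labels of $\sigma+\rho$ add up to $p+1$. If the zeroth label is maximal, then $y=(\sigma+\rho,\gamma)/(p+1)\leq1-\frac1N$ for all positive roots $\gamma$. In this range $\sin\pi y\geq y\sin\frac\pi N$ by concavity. Using $\sin\pi y\leq\pi y$ in the denominator and comparing with the Weyl dimension formula, we obtain (\ref{qd}).

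It remains to show that $\sum_\sigma(\dim R_\sigma)^{-s}$ converges under the assumption (\ref{s}). For $N=2$ the sum is $\zeta(s)$, and $s\geq2$. For $N\geq3$ let $m_i\geq1$ be the Dynkin labels of $\sigma+\rho$. Every factor in the Weyl dimension formula is at least one. Keeping only the roots of heights one and two gives
\be
\dim R_\sigma\geq\prod_{i=1}^{N-1}m_i\prod_{i=1}^{N-2}\frac{m_i+m_{i+1}}2\geq\prod_{i=1}^{N-1}m_i^{3/2}\ .
\ee
For $s\geq1$ the sum is therefore at most $\zeta(\frac32)^{N-1}$.

\end{document}
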